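# The orbit formula for the Fourier transform on arbitrary nilpotent Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Măntoiu and Ruzhansky proved that, on a nilpotent Lie group with flat generic coadjoint orbits, the group Fourier transform is the Pedersen quantization of the Euclidean Fourier transform restricted to the orbits. They suggested that other groups need a modified Fourier transform. For every simply connected nilpotent Lie group we construct unitary isomorphisms $\Theta_\varepsilon:\mathcal S(G)\to\mathcal S(\mathfrak g^*)$ for which the formula holds on sets of orbits that exhaust the whole unitary dual as $\varepsilon\to0$. On an $L^2$-dense ideal of $\mathcal S(G)$ they converge, and the limit satisfies the formula on every orbit. For a large class of groups no parameter is needed on generic orbits. Two impossibility theorems show that in general the parameter cannot be removed.

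## 1. Introduction

### Setting

Let $G=\exp\mathfrak g$ be a connected, simply connected nilpotent Lie group. Fix a Jordan–Hölder basis $E_1,\dots,E_n$, so that $\mathfrak g_j=\operatorname{span}(E_1,\dots,E_j)$ satisfies $[\mathfrak g,\mathfrak g_j]\subset\mathfrak g_{j-1}$. Put $G_j=\exp\mathfrak g_j$.

We use coordinates $X=\sum x_jE_j$ and $\ell_j=\ell(E_j)$, and write $x_{\ge j}$, $\ell_{<j}$, $\ell_J$ for groups of coordinates. The coordinate subspace indexed by $J$ is $\mathbb R^J$. Space variables carry the measure $dx_j$ and frequency variables carry $d\ell_j/2\pi$. A *unitary isomorphism* is a topological isomorphism that preserves the relevant $L^2$ or Hilbert–Schmidt norms.

Let $\pi_\Omega$ be the representation attached to a coadjoint orbit $\Omega$. Put
$$\pi_\Omega(u)=\int_G u(g)\pi_\Omega(g)\,dg,\qquad \mathcal Fu(\ell)=\int_{\mathfrak g}u(\exp X)e^{i\ell(X)}dX .$$
Replacing $u(g)$ by $u(g^{-1})$ gives the conventions of [MR].

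Let $\mathfrak g(\ell)$ be the stabilizer of $\ell\in\Omega$. The jump set
$$J=J(\ell)=\{j:E_j\notin\mathfrak g_{j-1}+\mathfrak g(\ell)\}$$
depends only on $\Omega$, and $\ell\mapsto\ell_J$ is a polynomial diffeomorphism $\Omega\to\mathbb R^J$ [CG, §3.1]. Let $\lambda_\Omega\in\Omega$ be the point whose $J$-coordinates vanish, and let $\omega=\operatorname{span}\{E_j:j\in J\}$. Every element of $\mathcal S(\Omega)$ is uniquely of the form
$$\tilde\psi(\ell)=\int_\omega\psi(X)e^{i\ell(X)}dX,\qquad\psi\in\mathcal S(\omega).$$
Pedersen's quantization is
$$\operatorname{Ped}_\Omega(\tilde\psi)=\int_\omega\psi(X)\pi_\Omega(\exp X)\,dX .$$

We use the following published results.

**(K)** (Kirillov theory [CG].) For every $\ell\in\Omega$ and every polarization $\mathfrak m$ at $\ell$, the representation $\pi_\Omega$ is induced from the character $e^{i\ell\circ\log}$ of $\exp\mathfrak m$. For an ideal $\mathfrak a$, its restriction to $\exp\mathfrak a$ is a direct integral of irreducibles whose orbits lie in $\Omega|_{\mathfrak a}$. If $\gamma_\Omega$ is the canonical measure and $\mu$ is the Plancherel measure, then
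$$\operatorname{Tr}\pi_\Omega(u)=\int_\Omega\mathcal Fu\,d\gamma_\Omega,\qquad d\ell=\int\gamma_\Omega\,d\mu(\Omega),\qquad \|u\|_2^2=\int\|\pi_\Omega(u)\|_{HS}^2\,d\mu(\Omega).$$

**(P)** (Pedersen [P], Howe [H].) For every orbit, $\operatorname{Ped}_\Omega$ is a unitary isomorphism from $\mathcal S(\Omega)\subset L^2(\gamma_\Omega)$ onto the space of smooth operators. That space equals $\pi_\Omega(\mathcal S(G))$.

### Previous results

The group is *admissible* if $\mathfrak g(\ell)$ is the centre for some $\ell$. The main theorem of Măntoiu and Ruzhansky [MR, Theorem 3.3] is that, for admissible groups,
$$\pi_\Omega(u)=\operatorname{Ped}_\Omega(\mathcal Fu|_\Omega),\qquad u\in\mathcal S(G).\tag{1}$$
This must be read on the generic orbits. For these it is also [P, Theorem 4.2.1], while on a non-affine orbit it fails by Ludwig's theorem [L]. Remark 3.7 of [MR] suggests modifying $\mathcal F$ for other groups.

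The best results I know in that direction are as follows.

- Arnal and Cortet [AC] constructed an adapted Fourier transform for all nilpotent groups; see also [LZ, LR]. It is an $L^2$ isomorphism, defined on generic orbits by a phase that is rational and may have poles.
- Lin, Ludwig and Molitor-Braun [LLM], extending [H, LZ], realize smooth operator fields as Fourier transforms of Schwartz functions. The fields are given on an invariant submanifold and are supported, modulo $G$, in a relatively compact part of one layer.
- Brinker and Wirth [BW] describe the Fourier image of an $L^2$-dense subspace of $\mathcal S(G)$, for homogeneous admissible groups with one-dimensional centre.
- Beltiţă, Beltiţă and Ludwig [BBL] describe the Fourier image of $C^*(G)$ layer by layer. This does not address Schwartz regularity.

### New results

The main theorem has no hypothesis on the group.

**Theorem 1.** There are real polynomials $P_1=1,P_2,\dots,P_N$ on $\mathfrak g^*$ such that the following holds with
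$$\rho(\Omega)=\min\{|P_i(\lambda_\Omega)|:P_i(\lambda_\Omega)\neq0\}>0 .$$

**(a)** For every $0<\varepsilon\le1$ there is a unitary isomorphism $\Theta_\varepsilon:\mathcal S(G)\to\mathcal S(\mathfrak g^*)$ such that
$$\pi_\Omega(u)=\operatorname{Ped}_\Omega(\Theta_\varepsilon u|_\Omega)$$
for all $u\in\mathcal S(G)$ and all orbits, generic or not, with $\rho(\Omega)\ge\varepsilon$.

**(b)** For $u\in\mathcal S(G)$ and $B\in\mathcal S(\mathfrak g^*)$ put
$$r_u(\varepsilon)^2=\int_{\rho<\varepsilon}\|\pi_\Omega(u)\|_{HS}^2\,d\mu,\qquad r_B(\varepsilon)^2=\int_{\rho(G\ell)<\varepsilon}|B(\ell)|^2\,d\ell .$$
Define $\mathcal S_0(G)$ and $\mathcal S_0(\mathfrak g^*)$ by the condition $r(\varepsilon)=O(\varepsilon^k)$ for all $k$. For $u\in\mathcal S_0(G)$, the limit $\Theta_0u=\lim_m\Theta_{2^{-m}}u$ exists in the Schwartz topology. The map $\Theta_0$ is an $L^2$-isometric bijection $\mathcal S_0(G)\to\mathcal S_0(\mathfrak g^*)$, and
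$$\pi_\Omega(u)=\operatorname{Ped}_\Omega(\Theta_0u|_\Omega)\quad\text{for every orbit }\Omega .$$
Moreover $\mathcal S_0(\mathfrak g^*)\supset\bigcap_kP^k\mathcal S(\mathfrak g^*)$ for some polynomial $P\ne0$. In particular, the ideal $\mathcal S_0(G)$ is dense in $L^2(G)$.

Part (a) concerns the entire Schwartz space, treats all layers at once, and needs no compactness. It describes the restriction of the Fourier image of $\mathcal S(G)$ to $\{\rho\ge\varepsilon\}$ exactly: it consists of the fields $\operatorname{Ped}_\Omega(B|_\Omega)$ with $B\in\mathcal S(\mathfrak g^*)$. Applied to convolution kernels depending on $x\in G$, it extends the symbol correspondence of [MR, Corollary 4.2] to all nilpotent groups, on these sets of orbits.

For many groups a change of chart suffices.

**Theorem 2.** Let $\mathfrak a$ be an ideal with $[\mathfrak a,[\mathfrak a,\mathfrak a]]=0$. Choose the basis so that $\mathfrak a=\mathfrak g_m$, and let $\mathfrak v=\operatorname{span}(E_{m+1},\dots,E_n)$. Define $\mathcal F^\Phi$ and $\operatorname{Ped}^\Phi_\Omega$ by replacing $\exp$ with
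$$\Phi(A+V)=\exp A\exp V\qquad(A\in\mathfrak a,\ V\in\mathfrak v).$$
Then $\mathcal F^\Phi$ is a unitary isomorphism. For every orbit whose stabilizers lie in $\mathfrak a$, the map $\operatorname{Ped}^\Phi_\Omega$ is a unitary isomorphism onto the smooth operators, and
$$\pi_\Omega(u)=\operatorname{Ped}^\Phi_\Omega(\mathcal F^\Phi u|_\Omega),\qquad u\in\mathcal S(G).$$

Taking $\mathfrak a$ to be the centre gives $\Phi=\exp$ and recovers (1). The theorem also covers the generic orbits of the unitriangular $r\times r$ matrices, which are not admissible for $r\ge4$. Indeed, their generic stabilizers have dimension $\lfloor r/2\rfloor$. The abelian upper right block of dimension $\lfloor r^2/4\rfloor$ is therefore a polarization at generic points, and so contains the stabilizers.

Theorem 2 is the most elementary of our results. For an abelian polarizing ideal it is close to the classical kernel computation; compare [BA]. I recall the idea of changing the chart from Wildberger's thesis [W], which I have not been able to consult.

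The last two theorems show that one cannot take $\varepsilon=0$ in Theorem 1(a), even with other quantizations. Call a linear map $\Theta:\mathcal S(G)\to\mathcal S(\mathfrak g^*)$ an *exact orbit transform* if, for almost every $\Omega$, there is a unitary $Q_\Omega$ from $L^2(\gamma_\Omega)$ to the Hilbert–Schmidt operators with $\pi_\Omega(u)=Q_\Omega(\Theta u|_\Omega)$ for all $u$.

**Theorem 3.**

**(a)** If $\mathfrak g$ has a nondegenerate invariant symmetric bilinear form, then an exact orbit transform exists if and only if $\mathfrak g$ has step at most two.

**(b)** If $\dim\mathfrak g\le5$, then an exact orbit transform exists if and only if $\mathfrak g$ is not $\mathfrak g_{5,4}$, the free three-step algebra on two generators.

It is known that $\mathfrak g_{5,4}$ has no tangential *differential* star product; see [G]. Theorem 3 assumes neither locality nor continuity of $\Theta$. The next theorem also drops unitarity.

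**Theorem 4.** Let $G$ be the free four-step nilpotent group on six generators. There is no linear bijection $\Theta:\mathcal S(G)\to\mathcal S(\mathfrak g^*)$, continuous or not, such that
$$\pi_\Omega(u)=0\iff\Theta u|_\Omega=0\qquad\text{for all }u\text{ and all }\Omega .$$
There is also an admissible group with no such bijection.

## 2. Preliminaries

### Triangular phases

A family of smooth functions $f^\varepsilon$, $0<\varepsilon\le1$, is *moderate* if each derivative satisfies a bound $C(\varepsilon^{-1}+|x|)^M$. A family of operators $T_\varepsilon$ is *moderate* if, for each Schwartz seminorm $p$, there are a seminorm $p'$ and a number $M$ with $p(T_\varepsilon f)\le\varepsilon^{-M}p'(f)$.

Multiplication by $e^{if^\varepsilon}$, with $f^\varepsilon$ real and moderate, is a moderate unitary isomorphism with moderate inverse. The same is true of composition with a moderate triangular map $\eta_j\mapsto\eta_j+f_j^\varepsilon(\eta_{<j})$. Such a map has Jacobian one, and its inverse has the same form.

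**Lemma 1.** Let $\phi_j(\eta_{<j},x_{\ge j},z)$, $1\le j\le m$, be real and moderate. Then
$$Tf(\eta,z)=\int_{\mathbb R^m}\exp\Big(i\sum_j(\eta_jx_j+\phi_j)\Big)f(x,z)\,dx$$
is a unitary isomorphism of Schwartz spaces, both in all variables and for each fixed $z$. Both $T$ and $T^{-1}$ are moderate.

*Proof.* We have $T=F_me^{i\phi_m}\cdots F_1e^{i\phi_1}$, where $F_j$ is the partial Fourier transform from $x_j$ to $\eta_j$. When $e^{i\phi_j}$ is applied, the current variables are exactly $(\eta_{<j},x_{\ge j},z)$. ∎

### Piecewise rational functions

Put $\operatorname{inv}(t)=1/t$ for $t\ne0$ and $\operatorname{inv}(0)=0$. A function is *piecewise rational* if it lies in the real algebra generated by the polynomials $P$ and the functions $\operatorname{inv}(P)$.

The indicator of $\{P\neq0\}$ is $P\operatorname{inv}(P)$. Splitting according to which of the polynomials involved vanish shows that this class is closed under $\operatorname{inv}$. It is therefore closed under composition, case distinctions and Gaussian elimination.

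Choose a smooth real function $\iota$ with $\iota(0)=0$ and $\iota(t)=1/t$ for $|t|\ge1$. For a piecewise rational $c$, fix an expression that uses only the variables on which $c$ depends. Let $[c]_\varepsilon$ be obtained by replacing $\operatorname{inv}(t)$ with $\varepsilon^{-1}\iota(t/\varepsilon)$. This family is moderate. Also $[c]_\varepsilon(\lambda)=c(\lambda)$ whenever each inverted polynomial is, at $\lambda$, either zero or at least $\varepsilon$ in modulus.

We shall apply this operation to finitely many functions, chosen independently of $\varepsilon$. **The polynomials $P_2,\dots,P_N$ of Theorem 1 are those inverted in their expressions.** Call $\Omega$ *good* if $\rho(\Omega)\ge\varepsilon$. For each of these functions,
$$[c]_\varepsilon(\lambda_\Omega)=c(\lambda_\Omega)\quad\text{if }\Omega\text{ is good}.\tag{2}$$

### Straightening the orbits

The *leaf* of $\Omega$ is the affine space $L_\Omega=\lambda_\Omega+\mathbb R^{J(\Omega)}$. The next lemma is a form of Pukanszky's parametrization that is simultaneous for all orbits.

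**Lemma 2.** The set $J(\ell)\cap[1,j]$ depends only on $\ell_{<j}$, and its level sets have piecewise rational indicators. There is a piecewise rational bijection $\nu:\mathbb R^n\to\mathfrak g^*$ of the form
$$\nu(\eta)_j=\eta_j+\nu_j(\eta_{<j})$$
that maps each $L_\Omega$ onto $\Omega$ and preserves the $J(\Omega)$-coordinates there. On $L_\Omega$ we have $\nu(\eta)=g_\Omega(\eta)\lambda_\Omega$, where $g_\Omega:L_\Omega\to G$ is polynomial of degree bounded independently of $\Omega$.

*Proof.* We have $j\in J(\ell)$ exactly when the form $\ell([E_j,\cdot])$ is not a combination of the forms $\ell([E_k,\cdot])$, $k<j$. These forms involve only $\ell_{<j}$, which proves the first assertion.

For $j\in J=J(\ell)$, Gaussian elimination gives a vector $W_j$, piecewise rational in $\ell_{<j}$, with
$$\ell([\mathfrak g_{j-1},W_j])=0,\qquad\ell([E_j,W_j])=1.$$
Then $\exp(sW_j)\ell$ agrees with $\ell$ on $\mathfrak g_{j-1}$ and has $j$-th coordinate $\ell_j+s$. For $j\notin J$ put $W_j=0$ and $s_j=0$. The $j$-th coordinate of $\exp(s_1W_1)\cdots\exp(s_nW_n)\ell$ is then
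$$\ell_j+s_j+p_j(\ell_{<j},s_{<j}),$$
where $p_j$ is a polynomial in $s_{<j}$ of bounded degree with piecewise rational coefficients.

We can thus solve recursively for $s$ so as to prescribe the $J$-coordinates. The solution is a polynomial of bounded degree in the prescribed values. Prescribing zero shows that $\lambda_{G\ell}$ is piecewise rational in $\ell$, and that $(\lambda_{G\ell})_j-\ell_j$ depends only on $\ell_{<j}$ when $j\notin J$.

Put $\kappa(\ell)=\lambda_{G\ell}+\ell_{J(\ell)}$. Then $\kappa(\ell)_j-\ell_j$ is a piecewise rational function of $\ell_{<j}$, so $\kappa$ is bijective. It maps $\Omega$ onto $L_\Omega$. Take $\nu=\kappa^{-1}$. ∎

### Smoothing

For $J\subset[1,n]$, let $\eta^J$ be $\eta$ with its $J$-coordinates replaced by zero. Let $\delta_{J,k}(\ell)$ be the indicator of the condition $J(\ell)\cap[1,k]=J\cap[1,k]$. It is a function of $\ell_{<k}$. Put
$$\chi^\varepsilon_{J,j}(\eta)=\prod_{k\le j}[\delta_{J,k}]_\varepsilon(\eta^J).$$

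Call a function *tame* if it is piecewise rational and its restrictions to the leaves are polynomials of uniformly bounded degree.

**Lemma 3.**

(i) On the leaf of a good orbit $\Omega$, the function $\chi^\varepsilon_{J,j}$ equals $1$ if $J\cap[1,j]=J(\Omega)\cap[1,j]$, and equals $0$ otherwise.

(ii) If $f(\eta_{\le j})$ is tame, there is a real moderate family $f^\varepsilon(\eta_{\le j})$ that equals $f$ on the leaf of every good orbit.

*Proof.* (i) Let $\eta\in L_\Omega$. If the two sets agree, then $(\eta^J)_{\le j}=(\lambda_\Omega)_{\le j}$, and every factor is $1$ by (2). Otherwise let $k\le j$ be the first index at which they differ. Then $(\eta^J)_{<k}=(\lambda_\Omega)_{<k}$, so the $k$-th factor is $\delta_{J,k}(\lambda_\Omega)=0$.

(ii) Let $D$ bound the degrees. For $J\subset[1,j]$, let $I_{J,\alpha}(\eta_J)$ be the Lagrange interpolation polynomials of the grid $\{0,\dots,D\}^J\subset\mathbb R^J$. Put
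$$f^\varepsilon(\eta)=\sum_{J\subset[1,j]}\chi^\varepsilon_{J,j}(\eta)\sum_\alpha[f(\cdot+\alpha)]_\varepsilon(\eta^J)\,I_{J,\alpha}(\eta_J).$$
On the leaf of a good orbit only the term $J=J(\Omega)\cap[1,j]$ survives. By (2) it equals $\sum_\alpha f(\lambda_\Omega+\alpha)I_{J,\alpha}(\eta_J)=f(\eta)$. ∎

## 3. A triangular phase adapted to all orbits

Using a polarization to build a nonlinear phase is the idea behind [AC, LZ]. We need a phase defined for every $\ell$ and having the shape required by Lemma 1.

**Proposition 4.** There is a real function $S(\ell,g)$, polynomial in $g$ of bounded degree, with the following properties.

1. Each coefficient $c(\ell)$ is piecewise rational, and $h\mapsto c(h\ell)$ is a polynomial on $G$ of degree bounded independently of $\ell$.
2. We have $S(\ell,\exp X)=\sum_j\big(\ell_jx_j+\phi_j(\ell_{<j},x_{\ge j})\big)$, where $\phi_j=0$ when $x_j=0$.
3. If $\sigma$ is a finite complex measure on $G$ with $\pi_\Omega(\sigma)=0$, then $\int e^{iS(\ell,g)}d\sigma(g)=0$ for all $\ell\in\Omega$.

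*Proof.* **A polarization.** Let $\perp$ refer to the form $\ell([\cdot,\cdot])$. Put $\mathfrak m_0=0$, $\mathfrak h_0=\mathfrak g$, and
$$\mathfrak m_j=\mathfrak g_j\cap\mathfrak h_{j-1},\qquad\mathfrak h_j=\mathfrak m_j^\perp .$$
We claim that the $\mathfrak h_j$ are decreasing subalgebras with $\mathfrak h_j\cap\mathfrak g_j=\mathfrak m_j$.

Assume this for $j-1$. Then $\mathfrak m_j$ contains $\mathfrak m_{j-1}$ with codimension at most one and is orthogonal to it. So $\mathfrak m_j$ is isotropic, and $\mathfrak m_j\subset\mathfrak h_j\subset\mathfrak h_{j-1}$. Also, $\mathfrak m_j$ is an ideal of $\mathfrak h_{j-1}$, and $\mathfrak h_j$ is the stabilizer of $\ell|_{\mathfrak m_j}$ in $\mathfrak h_{j-1}$. This proves the claim.

Thus $\mathfrak m=\mathfrak m_n=\mathfrak h_n$ is a polarization. The subalgebras $\mathfrak h_0,\dots,\mathfrak h_j$ depend only on $\ell_{<j}$, and $\mathfrak h_j(h\ell)=\operatorname{Ad}(h)\mathfrak h_j(\ell)$.

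**Definition of $S$.** Let $I_j=\{k:\mathfrak h_j\cap\mathfrak g_k\ne\mathfrak h_j\cap\mathfrak g_{k-1}\}$. For each $k$, let $i(k)$ be the largest $i$ with $k\in I_i$. Let $Y_k$ be the unique vector of $\mathfrak h_{i(k)}$ of the form
$$Y_k=E_k+\sum_{p<k,\ p\notin I_{i(k)}}c_pE_p.$$
Order the indices by decreasing $i(k)$, breaking ties by increasing $k$. Each $I_j$ is then an initial segment, and $(Y_k)_{k\in I_j}$ is a basis of $\mathfrak h_j$.

Consider the equation $\exp X=\prod_k\exp(t_kY_k)$, with the product in this order. Since $Y_k$ is central modulo $\mathfrak g_{k-1}$, it reads
$$x_k=t_k+(\text{a polynomial in }t_{>k}).$$
So every $g\in G$ has a unique such factorization, and $t$ is polynomial in $X$ and the $Y_k$. By the same argument, the products over $I_j$ parametrize $\exp\mathfrak h_j$. Define
$$S(\ell,g)=\sum_kt_k\,\ell(Y_k).$$
Since $\ell\circ\log$ is a homomorphism on $M=\exp\mathfrak m$,
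$$S(\ell,mg)=\ell(\log m)+S(\ell,g),\qquad m\in M.\tag{3}$$

**Property 1.** All the data come from Gaussian elimination, so they are piecewise rational. Replacing $\ell$ by $h\ell$ does not change the $I_j$. The new $Y_k$ are obtained from the vectors $\operatorname{Ad}(h)Y_k\in E_k+\mathfrak g_{k-1}$ by elimination without division. They are therefore polynomials of bounded degree in $h$.

**Property 2.** Fix $j$, and let
$$g=\exp\sum_{k>j}x_kE_k,\qquad g'=\exp\sum_{k\ge j}x_kE_k$$
have coordinates $t$ and $t'$. Then $t'_k=t_k$ for $k>j$, and $t'_j-t_j=x_j$.

Let $h,h'\in\exp\mathfrak h_j$ be the partial products over $I_j$ in the two factorizations. They agree modulo $G_j$, so $m=h'h^{-1}\in\exp\mathfrak m_j\subset M$. By (3),
$$S(\ell,g')-S(\ell,g)=\ell(Z),\qquad Z=\log m+\sum_{k\notin I_j}(t_k'-t_k)Y_k\in\mathfrak g_j .$$
The $E_j$-coordinate of $Z$ is $x_j$. It comes from $\log m$ if $j\in I_j$, and from the sum otherwise.

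The factorization $g=h\prod_{k\notin I_j}\exp(t_kY_k)$ with $h\in\exp\mathfrak h_j$ is unique, and is determined by $\mathfrak h_0,\dots,\mathfrak h_j$. The same holds for $g'$. Hence $Z$ depends only on $\ell_{<j}$ and $x_{\ge j}$. Put $\phi_j=\ell(Z-x_jE_j)$ and sum over $j$.

**Property 3.** Realize $\pi_\Omega$ by right translations on functions satisfying $f(mg)=e^{i\ell(\log m)}f(g)$. For $\theta\in C_c(M\backslash G)$, the function $f=\theta e^{iS(\ell,\cdot)}$ belongs to this space by (3).

The function $y\mapsto\int f(yg)\,d\sigma(g)$ is continuous and represents $\pi_\Omega(\sigma)f=0$. It therefore vanishes at the identity. Let $0\le\theta\uparrow1$ and apply dominated convergence. ∎

## 4. Proof of Theorem 1

### Part (a)

By Lemma 2 and Proposition 4,
$$S(\nu(\eta),\exp X)=\sum_j\big(\eta_jx_j+\beta_j(\eta_{<j},x_{\ge j})\big).$$
Here $\beta_j=\nu_jx_j+\phi_j(\nu(\eta)_{<j},x_{\ge j})$ is a polynomial in $x_{\ge j}$, divisible by $x_j$, with tame coefficients. The $\nu_j$ are also tame.

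Apply Lemma 3(ii) to these finitely many functions. We obtain moderate families $\beta_j^\varepsilon$ and a moderate triangular map $\nu^\varepsilon$. They agree with $\beta_j$ and $\nu$ on the leaves of good orbits. Define
$$Au(\eta)=\int_{\mathbb R^n}\exp\Big(i\sum_j(\eta_jx_j+\beta^\varepsilon_j)\Big)u(\exp X)\,dx .$$
For each $J\subset[1,n]$ define
$$T_Jf(\eta)=\int_{\mathbb R^J}\exp\Big(i\sum_{j\in J}\big(\eta_jx_j+\chi^\varepsilon_{J,n}(\eta)\,\beta_j^\varepsilon(\eta_{<j},x_{\ge j})\big)\Big)f(x,\eta^J)\,dx .$$
The cutoff $\chi^\varepsilon_{J,n}$ depends only on $\eta^J$, so Lemma 1 applies with the parameter $z=\eta^J$.

Let $F_J$ be the partial Fourier transform in the $J$-variables, and put $V_J=F_JT_J^{-1}$. This operator acts separately on each coset of $\mathbb R^J$. It is the identity on every coset where $\chi^\varepsilon_{J,n}=0$. With the product taken in any fixed order, set
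$$\Theta_\varepsilon u=\Big(\Big(\prod_JV_J\Big)Au\Big)\circ(\nu^\varepsilon)^{-1}.$$
By Lemma 1, $\Theta_\varepsilon$ is a unitary isomorphism, and the families $\Theta_\varepsilon^{\pm1}$ are moderate.

Let $\Omega$ be good, with jump set $J_0$ and leaf $L$. By (P) there is $\psi\in\mathcal S(\omega)$ with $\pi_\Omega(u)=\operatorname{Ped}_\Omega(\tilde\psi)$. Apply property 3 to the measure $u\,dg-\exp_*(\psi\,dX)$. It gives
$$Au(\eta)=\int_\omega e^{iS(\nu(\eta),\exp X)}\psi(X)\,dX,\qquad\eta\in L.\tag{4}$$

By Lemma 3(i), the operators $V_J$ with $J\ne J_0$ do not change the values of a function on $L$. The leaf $L$ is a coset of $\mathbb R^{J_0}$ on which $\chi^\varepsilon_{J_0,n}=1$. So (4) says that $Au=T_{J_0}\psi$ on this coset, and $V_{J_0}$ turns it into $F_{J_0}\psi$.

Finally, $\nu^\varepsilon=\nu$ on $L$, and this map preserves the $J_0$-coordinates. Hence $\Theta_\varepsilon u|_\Omega=\tilde\psi$, which proves (a).

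### Part (b)

Suppose $B=\Theta_\delta u$ with $\delta\le\varepsilon$. The total norms of $u$ and $B$ agree. By (a), (K) and (P), so do the contributions from $\{\rho\ge\varepsilon\}$. Hence $r_B(\varepsilon)=r_u(\varepsilon)$. Using (a) again, for all $u$ and $B$,
$$\|\Theta_\varepsilon u-\Theta_{\varepsilon/2}u\|_2\le2r_u(\varepsilon),\qquad\|\Theta_\varepsilon^{-1}B-\Theta_{\varepsilon/2}^{-1}B\|_2\le2r_B(\varepsilon).\tag{5}$$

The norms $p_k(f)=\|(1+|x|^2-\Delta)^kf\|_2$ define the Schwartz topology and satisfy $p_k(f)^2\le p_0(f)p_{2k}(f)$. For data in $\mathcal S_0$, the $p_0$-norms of the differences in (5) decay faster than every power of $\varepsilon$. By moderateness, their $p_{2k}$-norms grow at most like a power of $\varepsilon^{-1}$. Therefore $\Theta_{2^{-m}}u$ and $\Theta_{2^{-m}}^{-1}B$ converge in the Schwartz topology.

Every orbit is good for large $m$. So in either case the limit gives a pair $(u,B)$ with $\pi_\Omega(u)=\operatorname{Ped}_\Omega(B|_\Omega)$ for all $\Omega$. This relation determines each of $u$ and $B$ from the other. It also implies $r_u=r_B$ and $\|u\|_2=\|B\|_2$. This proves the assertions about $\Theta_0$.

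Each function $\ell\mapsto P_i(\lambda_{G\ell})$ is piecewise rational, so it equals a rational function $N_i/D_i$ almost everywhere. Let $P$ be the product of the nonzero polynomials $N_i$. For almost every $\ell$, the inequality $\rho(G\ell)<\varepsilon$ implies $0<|N_i(\ell)|<\varepsilon|D_i(\ell)|$ for some $i$. It therefore implies $|P(\ell)|\le C\varepsilon(1+|\ell|)^d$, with fixed $C$ and $d$.

Thus $r_B(\varepsilon)=O(\varepsilon^k)$ for $B\in P^k\mathcal S(\mathfrak g^*)$. In particular, $\mathcal S_0(\mathfrak g^*)$ contains $C_c^\infty(\{P\ne0\})$.

For the density of $\mathcal S_0(G)$, take $u\in\mathcal S(G)$. Choose $B\in\mathcal S_0(\mathfrak g^*)$ with $\|B-1_{\{\rho\ge\varepsilon\}}\Theta_\varepsilon u\|_2<\varepsilon$. Then $\|\Theta_0^{-1}B-u\|_2\le\varepsilon+r_u(\varepsilon)$, which tends to zero with $\varepsilon$. ∎

## 5. Proof of Theorem 2

We have $(\log\Phi(X))_j=x_j+p_j(x_{>j})$, with polynomials $p_j$ vanishing at $0$. So $\mathcal F^\Phi$ is a unitary isomorphism.

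**The formula.** Suppose the stabilizers of $\Omega$ lie in $\mathfrak a$. Then every $j>m$ is a jump index. Hence $\omega=\omega'\oplus\mathfrak v$ with $\omega'\subset\mathfrak a$. By Lemma 2, $\Omega=O\times\mathfrak v^*$, where $O=\Omega|_{\mathfrak a}$.

Given $u$, write $\mathcal F^\Phi u|_\Omega=\tilde\psi$. For $V\in\mathfrak v$ consider the finite measure on $\mathfrak a$
$$\sigma_V=u(\exp A\exp V)\,dA-\psi(A'+V)\,dA',$$
whose second term is carried by $\omega'$. Fourier inversion in $V$ gives
$$\int e^{i\eta(A)}d\sigma_V(A)=0\qquad(\eta\in O,\ V\in\mathfrak v).\tag{6}$$

Let $\tau$ be the irreducible representation of $\exp\mathfrak a$ attached to $\eta\in O$. Since $\mathfrak a$ has step at most two, its orbit consists of all functionals that agree with $\eta$ on $\mathfrak a(\eta)$. This orbit lies in $O$. Write $\mathfrak a=\mathfrak a(\eta)\oplus\mathfrak c$. Then
$$\tau(\exp(Z+C))=e^{i\eta(Z)}\tau(\exp C)\qquad(Z\in\mathfrak a(\eta),\ C\in\mathfrak c).$$

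By (6), the push-forward of $e^{i\eta(Z)}\sigma_V$ to $\mathfrak c$ has zero Fourier transform, so it is zero. Thus $\int\tau(\exp A)\,d\sigma_V=0$. By (K), $\int\pi_\Omega(\exp A)\,d\sigma_V=0$. Multiply on the right by $\pi_\Omega(\exp V)$ and integrate over $V$. This gives $\pi_\Omega(u)=\operatorname{Ped}^\Phi_\Omega(\tilde\psi)$.

**Unitarity.** Restriction $\mathcal S(\mathfrak g^*)\to\mathcal S(\Omega)$ is onto, because $\Omega$ is a polynomial graph. By the formula and (P), for each $\psi\in\mathcal S(\omega)$ there is therefore a $\psi'\in\mathcal S(\omega)$ with $\operatorname{Ped}^\Phi_\Omega(\tilde\psi)=\operatorname{Ped}_\Omega(\tilde\psi')$. Property 3 of Proposition 4 gives
$$\int_\omega e^{iS(\ell,\Phi(X))}\psi(X)\,dX=\int_\omega e^{iS(\ell,\exp X)}\psi'(X)\,dX,\qquad\ell\in\Omega.$$

In the variables $(\ell_J,x_J)$ both sides have the form of Lemma 1. Indeed, on $\Omega$ the coordinates $\ell_{<j}$ are polynomials in the jump coordinates of index below $j$. The extra term $\ell_jp_j(x_{>j})$ can be included in the $(j+1)$-st phase. A phase with index outside $J$ can be included in that of the next jump index, and it vanishes if there is none.

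So $\psi\mapsto\psi'$ is a unitary automorphism of $\mathcal S(\omega)$, and (P) completes the proof. ∎

## 6. Proof of Theorem 3

**(a)** In step at most two, apply Theorem 2 with $\mathfrak a=\mathfrak g$.

Conversely, let $\Theta$ be an exact orbit transform. Let $q(X)=\langle X,X\rangle$ be the invariant form, and let $q^*$ be the dual form on $\mathfrak g^*$. The idea is that the squared distance of the bi-invariant metric must satisfy the Cayley–Menger rank bound of flat space.

For $u,v\in\mathcal S(G)$, define $w\in\mathcal S(G)$ by
$$\mathcal Fw=\Theta u\,\overline{\Theta v}-\mathcal F(u*v^*),\qquad v^*(g)=\overline{v(g^{-1})}.$$
On almost every orbit both terms on the right have integral $\operatorname{Tr}\big(\pi_\Omega(u)\pi_\Omega(v)^*\big)$. Since $q^*$ is constant on orbits, (K) gives $\int e^{itq^*}\mathcal Fw\,d\ell=0$ for all $t$. Fresnel's formula turns this into
$$\int e^{-iq(X)/(4t)}w(\exp X)\,dX=0\qquad(t>0).$$
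Differentiating in $1/t$ at $0$ gives $\int q(X)w(\exp X)\,dX=0$.

Put $\Box=q(\partial_\ell)$ and $K(X,Y)=q\big(\log(\exp X\exp(-Y))\big)$. We have shown that
$$\iint K(X,Y)\,u(\exp X)\,\overline{v(\exp Y)}\,dX\,dY=-\Box\big(\Theta u\,\overline{\Theta v}\big)(0).$$
The right side depends on $u$ only through $\Theta u(0)$, $\nabla\Theta u(0)$ and $\Box\Theta u(0)$. So the coefficient matrix of the polynomial $K$ has rank at most $n+2$.

The Campbell–Hausdorff formula and the invariance of the form give
$$K=q(X)-2\langle X,Y\rangle+q(Y)+\big(\tfrac14-\tfrac13\big)q([X,Y])+(\text{terms of degree}\ge5).$$
Pass to the submatrix of monomials of degree at most two in each variable. It splits into the block $-2\langle X,Y\rangle$, of rank $n$, and the block
$$K_0(X,Y)=q(X)+q(Y)-\tfrac1{12}q([X,Y]).$$
Thus the functions $K_0(\cdot,Y)$ span a space of dimension at most two.

This space contains $q=K_0(\cdot,0)$. Choosing $Y$ with $q(Y)\neq0$ shows that it also contains $1+s$ for some quadratic form $s$. These two functions are a basis. Comparing constant terms in $X$ gives
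$$-\tfrac1{12}q([X,Y])=s(X)q(Y)+q(X)s'(Y)$$
for a quadratic form $s'$.

Setting $Y=X$ gives $s'=-s$. The right side is then antisymmetric and the left side is symmetric, so $q([X,Y])=0$ identically. Equivalently, $\langle Y,(\operatorname{ad}X)^2Y\rangle=0$. The operator $(\operatorname{ad}X)^2$ is symmetric, so it vanishes. Hence $[X,[Y,Z]]$ is alternating, and the Jacobi identity gives $3[X,[Y,Z]]=0$.

**(b)** By Dixmier's classification [D], the algebras of dimension at most five and step at least three are the following.

- The algebras $\mathfrak g_4$, $\mathfrak g_4\times\mathbb R$ and $\mathfrak g_{5,5}$. Each has an abelian ideal of codimension one, which is a polarization at generic points.
- The algebras $\mathfrak g_{5,3}$ and $\mathfrak g_{5,6}$, which are admissible.
- The algebra $\mathfrak g_{5,4}$, with $[X,Y]=Z$, $[X,Z]=U$ and $[Y,Z]=V$.

Theorem 2 covers the first two cases and all algebras of step at most two. The last algebra has the nondegenerate invariant form
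$$\langle Z,Z\rangle=\langle X,V\rangle=-\langle Y,U\rangle=1,$$
with all other products zero. So (a) applies to it. ∎

## 7. Proof of Theorem 4

We find an inclusion between sums of ideals that holds in $\mathcal S(G)$ and fails in $\mathcal S(\mathfrak g^*)$. The use of anticommutators was suggested by Mathieu's examples of non-quantizable Poisson algebras [M].

Let $a_1,a_2,a_3,b_1,b_2,b_3$ be the free generators. In the enveloping algebra write $\{x,y\}=xy+yx$. For cyclic permutations $(i,j,k)$ of $(1,2,3)$ put
$$R_i=\{a_j,b_k\}-\{a_k,b_j\}.$$
The identity $\{a,\{a',b\}\}-\{a',\{a,b\}\}=[[a,a'],b]$ gives
$$\sum_i\{a_i,R_i\}=w,\qquad w:=\sum_{\rm cyclic}[[a_i,a_j],b_k]\in\mathfrak g\setminus\{0\}.\tag{7}$$

Let $F_i$ be the union of the orbits with $d\pi_\Omega(R_i)=0$. Let $\Lambda_i$ be the linear span of those $\ell$ with $t\ell\in F_i$ for all $t>0$.

Let $W\subset\mathfrak g$ be the sum of the three components of multidegrees $a_1a_2b_3$, $a_1a_3b_2$ and $a_2a_3b_1$. Then $w\in W$. Regard $W^*$ as the space of functionals that vanish on all other multihomogeneous components.

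**Lemma 5.** We have $W^*\subset\Lambda_1\cap\Lambda_2\cap\Lambda_3$.

*Proof.* By cyclic symmetry it suffices to treat $\Lambda_1$. Consider the automorphisms $a_i\mapsto\alpha_ia_i$, $b_i\mapsto\beta_ib_i$, with positive scalars satisfying $\alpha_2\beta_3=\alpha_3\beta_2$. They rescale $R_1$, so they preserve $\Lambda_1$.

For this group of automorphisms, the sum $W'$ of the first two components is a full weight space of $\mathfrak g$. So is the third component $W''$. An invariant subspace contains the weight components of its elements. It therefore suffices to show that $\Lambda_1$ restricts onto $(W')^*$ and onto $(W'')^*$.

If $R_1$ maps to zero in the enveloping algebra of a quotient $\mathfrak q$ of $\mathfrak g$, then $\mathfrak q^*\subset\Lambda_1$. The quotient defined by $b_2=b_3=0$ settles the case of $W''$.

For $W'$ use the basis
$$[[a_1,a_2],b_3],\quad[[a_1,b_3],a_2],\quad[[a_1,a_3],b_2],\quad[[a_1,b_2],a_3].$$
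The quotient $a_2=a_3$, $b_2=b_3$ supplies all functionals with values $(s,t,s,t)$. The quotient $a_2=b_2$, $a_3=b_3$ supplies all those with values $(s,t,t,s)$. Together they span the hyperplane $t_1+t_2=t_3+t_4$.

For one more functional, consider the Lie algebra of vector fields and functions on $\mathbb R^2$
$$\mathfrak s=\operatorname{span}(\partial_x,\ x\partial_y,\ \partial_y)\ltimes\operatorname{span}(1,x,y,x^2,xy).$$
Give the three vector fields degrees $1,1,2$, and give $x^py^q$ degree $4-p-2q$. This grading shows that $\mathfrak s$ has step at most four. Hence
$$(a_1,a_2,a_3,b_1,b_2,b_3)\mapsto(\partial_x,\ x\partial_y,\ \partial_y,\ 0,\ xy,\ y)$$
defines a homomorphism $\mathfrak g\to\mathfrak s$. It is onto, since $1$, $x$ and $x^2$ are the images of $[a_3,b_3]$, $[a_3,b_2]$ and $[a_2,b_2]$.

For a vector field $\xi$ and a function $f$ in $\mathfrak s$, let $\ell(\xi+f)=f(0,0)$. For $t>0$, the span of $x\partial_y$ and the five functions is a polarization at $t\ell$. The induced representation acts on $L^2(\mathbb R^2)$ by $d\pi(\xi+f)=\xi+itf$. Therefore
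$$d\pi(R_1)=it\big(\{x\partial_y,y\}-\{\partial_y,xy\}\big)=0 .$$
So the pull-back of $\ell$ lies in $\Lambda_1$. Its values on the basis of $W'$ are $(1,0,0,-1)$, which is outside the hyperplane. ∎

Suppose now that $\Theta$ exists. The space $\mathfrak n=\mathbb Rw+[\mathfrak g,w]$ is an abelian ideal. Put
$$B(\ell)=\ell(w)e^{-|\ell|^2},\qquad u=\Theta^{-1}B.$$
The function $B$ vanishes on the annihilator of $\mathfrak n$. So every irreducible representation of $G/\exp\mathfrak n$ kills $u$, and hence
$$\int_{\mathfrak n}u(\exp Z\cdot g)\,dZ=0\qquad(g\in G).$$

Use the coordinates $\exp Z\exp V$, with $Z\in\mathfrak n$ and $V$ in a linear complement. The partial Fourier transform of $u$ in $Z$ vanishes at the origin. Hadamard's lemma for Schwartz functions then gives
$$u=\sum_kZ_k*u_k,\qquad u_k\in\mathcal S(G).$$
Here $(Z_k)$ is a basis of $\mathfrak n$, and the enveloping algebra acts by left convolution, so that $\pi(D*v)=d\pi(D)\pi(v)$.

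By (7), each $Z_k$ lies in the sum of the two-sided ideals generated by $R_1$, $R_2$ and $R_3$. Hence $u=v_1+v_2+v_3$, where $v_i\in\mathcal S(G)$ and $\pi_\Omega(v_i)=0$ for all $\Omega\subset F_i$.

It follows that $B=\sum_i\Theta v_i$ with $\Theta v_i=0$ on $F_i$. The derivative of $\Theta v_i$ at $0$ therefore vanishes in every direction of $\Lambda_i$. By Lemma 5, $\partial_{\ell_0}B(0)=0$ for every $\ell_0\in W^*$. But $\partial_{\ell_0}B(0)=\ell_0(w)$, and $0\ne w\in W$. This contradiction proves the first assertion.

For the second assertion, let $D$ be the grading derivation of $\mathfrak g$. The form
$$\big((X,\alpha),(Y,\alpha')\big)\mapsto\alpha'(DX)-\alpha(DY)$$
is a cocycle on $\mathfrak g\ltimes\mathfrak g^*$ because $D$ is a derivation. It is nondegenerate because $D$ is invertible. The corresponding one-dimensional central extension $\tilde{\mathfrak g}$ is therefore admissible, and it has $\mathfrak g$ as a quotient.

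A bijection for $\tilde G$ would carry the kernel of the fibre integration $\mathcal S(\tilde G)\to\mathcal S(G)$ onto the kernel of the restriction $\mathcal S(\tilde{\mathfrak g}^*)\to\mathcal S(\mathfrak g^*)$. Both maps are surjective, so it would induce a bijection of the same kind for $G$. This has just been excluded. ∎

**What remains open.** We do not classify all groups that have an exact orbit transform. We also do not decide whether Theorem 4 has an analogue in step three, or whether it persists when the equivalence is required only for almost every orbit.
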